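\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bp}{\mathbf{p}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

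\title[Classification of minimal mass blow-up]{Existence and classification of minimal mass blow-up solutions to rough nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing mass-critical Schr\"odinger equation with conservative multiplicative noise. In every dimension, and with no flatness condition on the noise at the singularity, we construct solutions of ground state mass which blow up at any prescribed time and point. In dimensions one and two we classify all such solutions. Almost surely, each of them is asymptotic in $L^2$ to exactly one pseudo-conformal solution of the deterministic equation, and this correspondence is a bijection. No assumption is made on the blow-up rate or on the energy. This extends Merle's rigidity theorem to the stochastic case and answers a question of Su and Zhang.
\end{abstract}

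\maketitle

\section{Introduction}

This paper deals with the solutions of smallest mass that blow up for the equation
\begin{equation}\label{eq-X}
dX=i\Delta X\,dt+i|X|^{\frac4d}X\,dt-\mu X\,dt+X\,dW(t),\qquad x\in\R^d,
\end{equation}
where
$$W(t,x)=\sum_{k=1}^N i\phi_k(x)B_k(t),\qquad \mu=\frac12\sum_{k=1}^N\phi_k^2 .$$
The $\phi_k$ belong to $C_b^\infty(\R^d,\R)$, and $B=(B_k)$ is a standard Brownian motion. The last term in \eqref{eq-X} is a rough integral against the It\^o lift of $B$ (see \cite{FH14}), so solutions need not be adapted. The noise acts as a real potential which is white in time, and it preserves the $L^2$ norm. It is used, for instance, to describe thermal fluctuations in molecular aggregates \cite{BCIR94}.

Without noise, \eqref{eq-X} is the mass-critical NLS, which conserves the energy
$$E(v)=\frac12\int|\na v|^2-\frac d{2d+4}\int|v|^{2+\frac4d}.$$
Let $Q$ be the positive radial solution of $\Delta Q-Q+Q^{1+4/d}=0$. By \cite{W83}, $H^1$ solutions with $L^2$ norm less than $\|Q\|_2$ are global. At the threshold there are the pseudo-conformal solutions
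\begin{equation}\label{S}
S_\bp(t,x)=(\la_0\tau)^{-\frac d2}Q\Big(\frac{x-x_0-\tau y_0}{\la_0\tau}\Big)
e^{-i\frac{|x-x_0|^2}{4\tau}+\frac i{\la_0^2\tau}+i\theta_0},\qquad \tau:=T-t,
\end{equation}
indexed by $\bp=(x_0,y_0,\la_0,\theta_0)\in\mathbf P:=\R^d\times\R^d\times(0,\infty)\times\R/2\pi\mathbb Z$. Merle \cite{M93} proved that no other $H^1$ solution of this mass blows up at time $T$. For equations with a time-independent potential or inhomogeneity, minimal mass solutions were constructed by Banica, Carles and Duyckaerts \cite{BCD} and by Matsui \cite{Ma}. Rapha\"el and Szeftel \cite{RS} obtained both existence and classification for an inhomogeneous equation in the plane. All these equations have a conserved energy.

For the Cauchy theory of \eqref{eq-X} we refer to \cite{BD03,BRZ14,BRZ16}, for the probability of blow-up to \cite{BD05,MiR,FW}, and for log-log blow-up to \cite{FSZ}. The minimal mass problem was first treated by Su and Zhang \cite{SZ23}. They proved global existence below the mass of $Q$ and constructed a blow-up solution at this mass, assuming that $d\le2$, that $T$ is small, and that the $\phi_k$ vanish at the blow-up point together with their derivatives up to order five. In \cite{SZ25}, again for $d\le 2$ and flat noise, they constructed multi-bubble solutions and proved uniqueness within the class $\|e^{-W}X-S_\bp\|_{H^1}=O(\tau^{3+})$, which they showed to be nonempty for flatness of order eleven. Barbu, R\"ockner and Zhang \cite{BRZ23} survey the subsequent work and establish qualitative properties of minimal mass solutions, such as the universality of the profile. Uniqueness in the sense of Merle is left open in \cite[Remark 2.7 (iii)]{SZ23} and in \cite{SZ25}, where the failure of energy conservation is named as the obstacle.

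Here we remove the restrictions on the dimension, on the flatness and on the blow-up time from the existence theorem, and we settle the uniqueness question for $d=1,2$, again without flatness.

The main new step is a pathwise estimate for the energy of an arbitrary minimal mass solution. Up to a logarithm coming from L\'evy's modulus of continuity, this estimate is homogeneous in the width of the bubble and the square root of the energy. It shows that the energy stays bounded and, through an Osgood argument, that the energy in the center of mass frame cannot tend to zero. This forces the pseudo-conformal rate.

Several tools are borrowed. Backward integration followed by compactness goes back to \cite{M90}, and the use of pseudo-conformal variables for a perturbed problem to \cite{BW,BCD}. Inequality \eqref{Banica} is due to Banica \cite{Ba}. The plan of first finding the sharp asymptotics and then estimating the difference of two solutions is that of \cite{RS}. Our local decay estimate uses the virial quadratic form of Merle and Rapha\"el \cite{MR05}, with weights on two scales in the spirit of \cite{KMM}. For $d=2$ the coercivity of this form was checked numerically in \cite{FMR}. We need it for one angular mode only, and we prove that case by hand.

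\medskip
{\bf Notations.} We write $\|\cdot\|_p$ for the $L^p(\R^d)$ norm, $\<v,w\>={\rm Re}\int v\bar w$, $\<x\>=(1+|x|^2)^{1/2}$ and $\Sigma=\{v\in H^1: xv\in L^2\}$. We set
$$f(v)=|v|^{\frac4d}v,\quad J(v)={\rm Im}(\bar v\na v),\quad \Lambda=\tfrac d2+y\cdot\na,\quad D_\psi=2\na\psi\cdot\na+\Delta\psi .$$
For real $\psi$ the operator $D_\psi$ is antisymmetric. For $\cP=(\la,\al)\in(0,\infty)\times\R^d$, let $g_\cP=\la^{-d/2}g((\cdot-\al)/\la)$. A dot denotes a time derivative. Constants in $\ls$, $\approx$ and $O(\cdot)$ may depend on the Brownian path and on the solution or the parameters under consideration, but never on time. Numbered statements of \cite{SZ23} refer to its arXiv version, as does our description of \cite{SZ25}.

\section{Formulation of main results}

\begin{definition}\label{Def}
A solution to \eqref{eq-X} on an interval $I\subseteq[0,\infty)$ is a function $X\in C(I;H^1)$ such that $v=e^{-W}X$ satisfies $i\pa_tv+e^{-W}\Delta(e^Wv)+f(v)=0$ in $H^{-1}$. It is a minimal mass blow-up solution with blow-up time $T$ if $I=[t_0,T)$, $\|X\|_2=\|Q\|_2$ and $\|\na X(t)\|_2\to\infty$ as $t\to T$.
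\end{definition}

These are the solutions furnished by the well-posedness theory, see \cite[Theorems 2.3 and 2.10]{SZ23}. We check in the Appendix that, in any dimension, they satisfy \eqref{eq-X} in the sense of controlled rough paths. Our only hypothesis is the one under which that theory is developed:
\begin{enumerate}
\item[(A0)] $\<x\>^2\pa^\beta\phi_k(x)\to0$ as $|x|\to\infty$, for all $k$ and all multi-indices $\beta\ne0$.
\end{enumerate}

\begin{theorem}[Existence]\label{Thm-exist}
Let $d\ge1$ and assume $(A0)$. Almost surely, the following holds for all $T>0$, $\nu\in(0,\frac12)$ and $\bp\in\mathbf P$.

$(i)$ There is a minimal mass blow-up solution $X\in C([t_0,T);\Sigma)$ such that, for $t$ close to $T$ and suitable $\cP_X(t)=(\la_X(t),\al_X(t))$ and $\theta_X(t)$,
\begin{equation}\label{asym-mod}
\Big\|X(t)-e^{i\theta_X-i\frac{|x-x_0|^2}{4\tau}}Q_{\cP_X}\Big\|_{H^1}\ls\tau^\nu,\qquad
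|\la_X-\la_0\tau|+|\al_X-x_0-\tau y_0|\ls\tau^{1+\nu}.
\end{equation}

$(ii)$ One can take $t_0=0$ if $T$ is small enough, depending on $\bp$ and the path. For arbitrary $T$, one can take $t_0=0$ if $\la_0$ is large enough, depending on $T$, $x_0$ and the path.

$(iii)$ If, for some $n\ge3$,
\begin{equation}\label{flat}
\pa^\beta\phi_k(x_0)=0,\qquad 1\le|\beta|\le n,\ \ 1\le k\le N,
\end{equation}
then $X$ can be chosen so that $\|e^{-W(t)}X(t)-S_\bp(t)\|_\Sigma\ls\tau^{n-3+\nu}$.
\end{theorem}

\begin{theorem}[Classification]\label{Thm-class}
Let $d=1,2$ and assume $(A0)$. Almost surely, the following holds for all $T>0$.

$(i)$ Let $X$ be any minimal mass blow-up solution with blow-up time $T$. Then $X(t)\in\Sigma$, and there is a unique $\bp\in\mathbf P$ such that, for every $\nu<\frac12$,
\begin{equation}\label{asym-S}
\|X(t)-S_\bp(t)\|_2+(T-t)\|\na X(t)-\na S_\bp(t)\|_2\ls(T-t)^\nu .
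\end{equation}
In particular, $(T-t)\|\na X(t)\|_2\to\la_0^{-1}\|\na Q\|_2$.

$(ii)$ For every $\bp\in\mathbf P$ there is a solution $X$ with $\|X(t)-S_\bp(t)\|_2\to0$ as $t\uparrow T$. Any two such solutions coincide where both are defined.
\end{theorem}

\begin{remark}
$(i)$ Together with \cite[Theorem 2.5]{SZ23}, Theorem \ref{Thm-exist} identifies $\|Q\|_2$ as the pathwise threshold for blow-up in all dimensions and for every noise satisfying $(A0)$. Parts $(ii)$ and $(iii)$ contain \cite[Theorem 2.6]{SZ23}. For one bubble they also improve the exponent $\frac12(n-5)+\zeta$, $\zeta\in(0,1)$, of \cite{SZ25}.

$(ii)$ The exceptional null set does not depend on $T$ or on the solution. Hence Theorem \ref{Thm-class} covers random blow-up times and anticipating initial data. We make no claim about uniqueness when $d\ge3$.
\end{remark}

From now on we fix $T$, $\nu\in(0,\frac12)$, and a path for which the local theory of Subsection \ref{Sub-local} is valid and L\'evy's bound holds:
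\begin{equation}\label{Levy}
|B(t)-B(t')|\ls\big(|t-t'|\,\big|\log|t-t'|\big|\big)^{\frac12},\qquad t,t'\in[0,T],\ \ |t-t'|\le\tfrac12 .
\end{equation}
We use the rescaling transformation of \cite{BRZ14}, normalized at the blow-up time:
$$\Phi(t,x)=\sum_k\phi_k(x)(B_k(t)-B_k(T)),\qquad u=e^{-i\Phi}X .$$
Then $\|\na^j\Phi(t)\|_\infty\ls\tau^\nu$ for each $j\ge0$, and \eqref{eq-X} is equivalent to
\begin{equation}\label{eq-u}
i\pa_tu+\Delta u+f(u)+iD_\Phi u-|\na\Phi|^2u=0 .
\end{equation}

The paper is organized as follows. Section \ref{Sec-Pre} collects evolution formulas and the geometrical decomposition. In Section \ref{Sec-Approx} we estimate approximating solutions in pseudo-conformal variables centered on a suitable trajectory. There the energy alone controls the remainder, which is why neither flatness nor a smooth nonlinearity is needed. Section \ref{Sec-Energy} is the core of the paper and studies the energy of an arbitrary minimal mass solution. The main results are proved in Section \ref{Sec-Proof}. The Appendix contains the virial inequality and the rough formulation.

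\section{Preliminaries}\label{Sec-Pre}

\subsection{Local theory and evolution formulas}\label{Sub-local}

Under $(A0)$, the linear part of \eqref{eq-u} has a unitary propagator on $L^2$ which satisfies the Strichartz estimates on $[0,T]$; see \cite{BRZ14,BRZ16}, based on \cite{MMT}. We use the usual consequences (\cite{BRZ16}, \cite[Chapter 4]{C}). Equation \eqref{eq-u} is locally well posed in $H^1$ in both time directions, and a solution can be continued unless its $H^1$ norm tends to infinity. Solutions conserve mass and lie in $L^\gamma_{loc}W^{1,\rho}$ for all Strichartz pairs. If solutions $u_j$ are bounded in $C(I;H^1)$, with $I$ compact, and converge in $L^2$ at one time, then they converge in $C(I;L^2)$ to a solution.

All solutions below have $L^2$ norm $\|Q\|_2$. We view \eqref{eq-u} in two frames, in each of which it has the form
\begin{equation}\label{eq-w}
\dot w=i\Delta w+if(w)+\cB w,\qquad \cB=-D_\psi+iV,\qquad \psi,V\ \text{real}.
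\end{equation}

{\it Galilean frame.} Given a $C^1$ curve $\xi(t)$, possibly zero, let
\begin{equation}\label{Gal}
w=e^{-i\xi\cdot x}u,\qquad\psi=\Phi+\xi\cdot x,\qquad V=-|\na\psi|^2-\dot\xi\cdot x .
\end{equation}

{\it Pseudo-conformal frame at $x_0$.} Let $\dot q=2\na\Phi(t,q)$ and $q(T)=x_0$, so that $|q-x_0|\ls\tau^{1+\nu}$. For $u\in C(I;\Sigma)$, define $w$ as a function of the time $s=1/\tau\ge1/T$ by
$$u(t)=\cC w(s),\qquad(\cC g)(x):=\tau^{-\frac d2}e^{-i\frac{|x-q|^2}{4\tau}}g\Big(\frac{x-q}\tau\Big).$$
Note that
\begin{equation}\label{C-bound}
\|\cC g\|_2=\|g\|_2,\qquad\|\cC g\|_\Sigma\ls s\|g\|_{H^1}+\|yg\|_2 .
\end{equation}
The pseudo-conformal invariance of NLS gives \eqref{eq-w} with
$$\psi(s,y)=\Phi\Big(t,q+\frac ys\Big)-\frac ys\cdot\na\Phi(t,q),\qquad
V(s,y)=\frac ys\cdot\na\psi-\frac1{s^2}|\na\Phi|^2\Big(t,q+\frac ys\Big).$$
Since $|x||\na^2\phi_k|$ is bounded by $(A0)$, we have
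\begin{equation}\label{coef-glob}
s^{-1}\|\na\psi\|_\infty+\|\na^2\psi\|_{W^{1,\infty}}+\|\na V\|_\infty\ls s^{-2-\nu}.
\end{equation}
By Taylor's formula,
\begin{equation}\label{coef-loc}
|\na\psi|+|\na^2\psi|+|\na^3\psi|+|V|+s|\na V|\ls s^{-n-1-\nu}\<y\>^{n+1}
\end{equation}
always holds with $n=1$. It holds with a given $n\ge2$ under \eqref{flat}, and then $q\equiv x_0$.

For real $\chi$ set
$$\cT_\chi(v)=2\int\na^2\chi(\na v,\na\bar v)+\int\na\Delta\chi\cdot{\rm Re}(\bar v\na v)-\frac2{d+2}\int\Delta\chi\,|v|^{2+\frac4d}.$$
For smooth $v$ this equals $\<-\Delta v+v-f(v),D_\chi v\>$. In both frames,
\begin{align}
\frac d{dt}\int\chi|w|^2&=2\int\na\chi\cdot\big(J(w)+|w|^2\na\psi\big),\label{d-mass}\\
\frac d{dt}\int\na\chi\cdot J(w)&=\cT_\chi(w)+\int\na\chi\cdot\na V|w|^2+2\int(\na^2\chi\na\psi-\na^2\psi\na\chi)\cdot J(w),\label{d-mom}\\
\frac d{dt}E(w)&=-\cT_\psi(w)+\int\na V\cdot J(w),\label{d-en}
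\end{align}
where $t$ stands for the time of the frame. Here $\chi\in W^{1,\infty}$ in \eqref{d-mass} and $\na\chi\in W^{2,\infty}$ in \eqref{d-mom}. For $w=u\in C(I;\Sigma)$, polynomials of degree two are also allowed.

The first two formulas follow by mollification and truncation. For $w=u$, the third is \cite[(6.1)]{SZ23}. It is justified in any dimension by mollifying and using Friedrichs' commutator lemma, because $\na u\in L^{2+4/d}_{t,x}$ and $f(u)\in L^2_{t,x}$ locally in time. In the other cases, $E(w)$ is a linear combination of $E(u)$ and of the integrals in \eqref{d-mass} and \eqref{d-mom} for $u$ with polynomial $\chi$, so the formal computation is again valid.

\subsection{Functions of minimal mass}

If $\|v\|_2=\|Q\|_2$, then $E(e^{ih\chi}v)\ge0$ for all real $h$ and $\chi$, by \cite{W83}. The discriminant in $h$ gives, as in \cite{Ba},
\begin{equation}\label{Banica}
\Big|\int\na\chi\cdot J(v)\Big|\le\sqrt{2E(v)}\,\|v\na\chi\|_2,\qquad E(e^{i\chi}v)\le2E(v)+\|v\na\chi\|_2^2 .
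\end{equation}
Let $\chi\ge0$ and $|\na\chi|\le1$. Applying \eqref{d-mass} and \eqref{Banica} to $\chi^2$, we get
\begin{equation}\label{flux}
\Big|\frac d{dt}\|\chi w\|_2\Big|\ls\sqrt{E(w)}+\|\na\psi\|_\infty\|w\|_{L^2({\rm supp}\,\chi)} .
\end{equation}
Unbounded $\chi$ are reached through $\min(\chi,r)$, $r\to\infty$. In particular, $u\in C(I;\Sigma)$ as soon as $u(t)\in\Sigma$ for one $t$.

Let $Lg=L_+{\rm Re}\,g+iL_-{\rm Im}\,g$, where $L_+=-\Delta+1-(1+\frac4d)Q^{4/d}$ and $L_-=-\Delta+1-Q^{4/d}$. We recall that $Q$ and its derivatives are $O(e^{-|y|})$, and that
\begin{equation}\label{ker}
L_+\na Q=0,\qquad L_+\Lambda Q=-2Q,\qquad L_-(\chi Q)=-D_\chi Q,\qquad D_{|y|^2}=4\Lambda .
\end{equation}
Put $\cY=\{|y|^2Q,y_1Q,\dots,y_dQ,iQ\}$. By \cite{W85}, and since $L_-\ge0$ has kernel $\R Q$,
\begin{equation}\label{coer}
\<Lg,g\>\ge c\|g\|_{H^1}^2-C\<g,Q\>^2-C\sum_{Y\in\cY}\<g,Y\>^2,\qquad g\in H^1 .
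\end{equation}

\begin{lemma}[Geometrical decomposition]\label{Lem-dec}
Let $\delta_0>0$ be small and
$$\cU=\{v\in H^1:\ \|v\|_2=\|Q\|_2,\ E(v)<\delta_0\|\na v\|_2^2\}.$$
Each $v\in\cU$ can be written uniquely as $v=e^{i\theta}(Q+\ve)_\cP$, $\cP=(\la,\al)$, with $\eta:=\|\ve\|_{H^1}$ small and $\<\ve,Y\>=0$ for $Y\in\cY$. Moreover,
\begin{equation}\label{eta}
\la\approx\|\na v\|_2^{-1},\qquad\eta\approx\la\sqrt{E(v)},\qquad\eta\le\tfrac18\|Q\|_2 .
\end{equation}
\end{lemma}

{\bf Proof.} By the variational characterization of $Q$ (see \cite{W86,MR05}), a suitable rescaling, translation and phase rotation of $v$ is close to $Q$ in $H^1$, the distance tending to $0$ with $\delta_0$. The pairing of $\Lambda Q,\na Q,iQ$ with $\cY$ is an invertible diagonal matrix, so the implicit function theorem gives the decomposition. The mass constraint reads
\begin{equation}\label{mass}
2\<\ve,Q\>=-\|\ve\|_2^2 .
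\end{equation}
Hence $\la^2E(v)=E(Q+\ve)=\frac12\<L\ve,\ve\>+o(\eta^2)$, and \eqref{coer} gives \eqref{eta}. \hfill$\square$

\subsection{Modulation equations}

Let $w$ solve \eqref{eq-w}. On the open set of times where $w\in\cU$, the parameters are $C^1$, because $\cY$ consists of Schwartz functions. Write $\pa_\sigma=\la^2\pa_t$ and
\begin{gather*}
\wt\psi(y)=\psi(\al+\la y)-\psi(\al)-\la y\cdot\na\psi(\al),\qquad\wt V(y)=\la^2\big(V(\al+\la y)-V(\al)\big),\\
m_1=\la\dot\la,\qquad m_2=\la\big(\dot\al-2\na\psi(\al)\big),\qquad m_3=\la^2\big(\dot\theta-V(\al)\big)-1 .
\end{gather*}
With $N_f(Q,\ve)=f(Q+\ve)-f(Q)-f'(Q)\ve$, equation \eqref{eq-w} becomes
\begin{equation}\label{eq-eps}
\pa_\sigma\ve=-iL\ve+iN_f(Q,\ve)+\big(m_1\Lambda+m_2\cdot\na-im_3-D_{\wt\psi}+i\wt V\big)(Q+\ve).
\end{equation}

\begin{lemma}\label{Lem-mod}
Let $\Gamma=\sup_ye^{-|y|/2}(|\na^2\wt\psi|+|\na^3\wt\psi|+|\na\wt V|)$. When $w\in\cU$,
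\begin{gather}
|m_1|+|m_2|+|m_3|\ls\eta+\Gamma,\label{mod}\\
\la^4\cT_\psi(w)=\<L\ve,D_{\wt\psi}Q\>+O\big(\|\na^2\wt\psi\|_{W^{1,\infty}}\eta^2\big).\label{T-exp}
\end{gather}
Whether or not $w\in\cU$,
\begin{equation}\label{T-crude}
|\cT_\psi(w)|\ls\|\na^2\psi\|_{W^{1,\infty}}\sqrt{E(w)}\,(1+\|\na w\|_2).
\end{equation}
\end{lemma}

{\bf Proof.} Pair \eqref{eq-eps} with $Y\in\cY$ and move all derivatives onto $Y$. Since $\na\wt\psi(0)=0$ and $\wt V(0)=0$, we get a linear system for $(m_1,m_2,m_3)$ with right-hand side $O(\eta+\Gamma)$. Its matrix is within $O(\eta)$ of a fixed invertible one, which proves \eqref{mod}.

Next, $\la^4\cT_\psi(w)=\cT_{\wt\psi}(Q+\ve)$. The functional $\cT_{\wt\psi}$ is $C^2$ on $H^1$, with derivatives $O(\|\na^2\wt\psi\|_{W^{1,\infty}})$ on bounded sets. By the equation of $Q$, it vanishes at $Q$, and its differential there is $\<L\,\cdot\,,D_{\wt\psi}Q\>$. This gives \eqref{T-exp} and, by \eqref{eta}, also \eqref{T-crude} on $\cU$. Outside $\cU$ we have $\|\na w\|_2\ls\sqrt{E(w)}$, and \eqref{T-crude} follows from the Gagliardo--Nirenberg inequality. \hfill$\square$

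\subsection{A virial inequality in the plane}

Let $d=2$, and let $\Pi$ be the orthogonal projection onto the angular modes $e^{\pm2i\vartheta}$. It commutes with $L$ and, for radial $\chi$, with $D_\chi$. If $\zeta=\Pi\zeta$, then
\begin{equation}\label{ang}
\int_{|y|=r}\frac{4|\zeta|^2}{r^2}\le\int_{|y|=r}|\na\zeta|^2,\qquad r>0 .
\end{equation}
For $g\in H^1$ we understand $\<Lg,D_\chi g\>$ as
\begin{equation}\label{vir}
2\int\na^2\chi(\na g,\na\bar g)-\frac12\int\Delta^2\chi\,|g|^2+\int\na\chi\cdot\na(Q^2)\big(3({\rm Re}\,g)^2+({\rm Im}\,g)^2\big).
\end{equation}

\begin{lemma}\label{Lem-vir}
Let $\chi^A=A\<y/A\>$. There are $c>0$ and $A_0\ge1$ such that, for all $A\ge A_0$ and $\zeta=\Pi\zeta\in H^1(\R^2)$,
$$\<L\zeta,D_{\chi^A}\zeta\>\ge\frac cA\int\<y/A\>^{-3}|\na\zeta|^2 .$$
\end{lemma}

The proof is given in the Appendix.

\section{Uniform estimates of approximating solutions}\label{Sec-Approx}

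In this section $d\ge1$ is arbitrary. We fix $\bp\in\mathbf P$, work in the pseudo-conformal frame at $x_0$, and take $n\ge1$ such that \eqref{coef-loc} holds. Set
\begin{equation}\label{w-inf}
\cP_0=(\la_0,y_0),\qquad w_\infty(s)=e^{is/\la_0^2+i\theta_0}Q_{\cP_0}.
\end{equation}
For large integers $j$, let $w_j$ solve \eqref{eq-w} backward from $w_j(j)=w_\infty(j)$. Thus $E(w_j(j))=0$.

\begin{theorem}[Uniform estimates]\label{Thm-unif}
There is $s_0\ge1/T$ such that $w_j$ exists and lies in $\cU$ on $[s_0,j]$. Writing $w_j=e^{i\theta}(Q_\cP+R)$ with $R=\ve_\cP$, we have there, uniformly in $j$,
\begin{equation}\label{unif}
s\|R\|_{H^1}+\|yR\|_2+|\cP-\cP_0|\ls s^{1-n-\nu}.
\end{equation}
If $n\ge2$, then also $|\theta-s/\la_0^2-\theta_0|\ls s^{2-n-\nu}$. For small $T$ one can take $s_0=1/T$.
\end{theorem}

{\bf Proof.} Write $E=E(w_j)$. Consider an interval $[s,j]$ on which $w_j\in\cU$, $|\la-\la_0|\le\la_0/2$ and $|\al-y_0|\le1$. There $\Gamma\ls s^{-n-1-\nu}$ and $\eta\approx\sqrt E$. By \eqref{coef-glob} and \eqref{coef-loc},
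$$\|w_j\na V\|_2\ls s^{-n-2-\nu}+s^{-2-\nu}\sqrt E .$$
Hence \eqref{d-en}, \eqref{Banica} and \eqref{T-exp} give
$$|\dot E|\ls s^{-n-1-\nu}\sqrt E+s^{-2-\nu}E .$$
Gronwall's inequality yields $\sqrt E\ls s^{-n-\nu}$, and then \eqref{mod} yields
$$|\dot\cP|+|\dot\theta-\la^{-2}|\ls s^{-n-\nu}.$$
Integrating from $j$, we obtain the stated bounds on $\|R\|_{H^1}$, $\cP$ and $\theta$. For $s$ above a threshold independent of $j$, they improve the three assumptions strictly and keep $\|w_j\|_{H^1}$ bounded. By continuity they hold down to this threshold, or to $1/T$ if that is larger. The threshold is uniform for $T\le1$, which proves the last assertion.

For the weighted bound, fix $s$ and let $\chi=(|y|-s)_+$. For $s'\in[s,j]$ we have $\|w_j(s')\|_{L^2(|y|\ge s)}\ls s'^{-n-\nu}+e^{-cs}$. Also $\|\chi w_j(j)\|_2\ls e^{-cs}$. Thus \eqref{flux} gives $\|\chi w_j(s)\|_2\ls s^{1-n-\nu}$, and so $\|yR\|_2\le s\|R\|_2+\|\chi R\|_2\ls s^{1-n-\nu}$. \hfill$\square$

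\begin{proposition}\label{Prop-large}
If $\la_0$ is large enough, then $w_j$ exists on $[1/T,j]$ and is bounded in $\Sigma$ there, uniformly in $j$.
\end{proposition}

{\bf Proof.} Call a time concentrated if $w_j\in\cU$ and $\la<1$. At all other times $\|\na w_j\|_2\ls1+\sqrt E$, so that \eqref{d-en} and \eqref{T-crude} give
$$|\dot E|\ls s^{-2-\nu}\sqrt E\,(1+\sqrt E).$$
Hence $\sqrt E\ls s^{-1-\nu}$ on every interval $(s_1,j]$ free of concentrated times. These constants do not depend on $\la_0$, $y_0$ or $j$.

Suppose that concentrated times exist, and let $s_1$ be their supremum. By \eqref{eta}, $w_j(s_1)$ is within $\frac14\|Q\|_2$ in $L^2$ of some $e^{i\theta}Q_{(\la,\al)}$ with $\la\le1$. For $\chi=\min(|y-\al|,r)$, estimates \eqref{flux} and \eqref{coef-glob} give
$$\|\chi Q_{\cP_0}\|_2\le\|\chi w_j(s_1)\|_2+C\le\tfrac r4\|Q\|_2+C_1,$$
where $C_1$ is independent of $r$ and $\la_0$. Fix $r=8C_1/\|Q\|_2$. For large $\la_0$, the left side exceeds $\frac r2\|Q\|_2$ whatever $\al$ is, a contradiction.

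So there is no concentrated time, and $w_j$ is bounded in $H^1$. The weighted bound follows from \eqref{flux} with $\chi=|y|$. \hfill$\square$

\section{Energy of minimal mass blow-up solutions}\label{Sec-Energy}

\subsection{Main estimate}

In this section $d=1,2$, and $X=e^{i\Phi}u$ is any minimal mass blow-up solution on $[t_0,T)$. We use a Galilean frame \eqref{Gal} in which $\xi$ and $\dot\xi$ are bounded. Then $\|\na w\|_2\to\infty$, $\cT_\psi=\cT_\Phi$, and $\na\psi$, $\na V$, $\na^2V$ are bounded.

\begin{theorem}\label{Thm-key}
There are $\delta_*,C>0$ with the following property. Let $I=[t_1,t_2]\subset[t_0,T)$, $0<\delta\le\delta_*$ and $K\ge\delta$. Assume that $\|\na w\|_2\ge\delta^{-1}$ and $E(w)\le K^2$ on $I$. Then, with $\mathsf L=|\log\delta|$,
\begin{equation}\label{key}
\Big|\int_I\cT_\Phi(w)dt\Big|\le C\Big[(T-t_1)^\nu\big(\delta K+|I|K^2\big)+\delta K\big(\sqrt{|I|\mathsf L}+|I|\mathsf L\big)+|I|\sqrt{\delta\mathsf LK^3}\Big].
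\end{equation}
\end{theorem}

Apart from $\mathsf L$, the right side is homogeneous of degree two in $(\delta,K)$. By comparison, \eqref{T-crude} bounds the integrand only by $\tau^\nu K/\la$, and no lower bound on $\la$ is known yet.

In Subsections \ref{Sub-NF} and \ref{Sub-Mor} we consider times at which $w\in\cU$ and $\la$ is small. Put
$$\kappa=\la^2+\eta,\qquad\ell=|\log\la|^{\frac12}.$$
We have $|\na^j\wt\psi|\ls\tau^\nu\la^j$ for $j\ge2$, and $|\na^j\wt V|\ls\la^{2+j}$ for $j=1,2$. By \eqref{mod},
\begin{equation}\label{m-kappa}
|m_1|+|m_2|+|m_3|\ls\kappa,\qquad\pa_\sigma\la=m_1\la,\qquad|\pa_\sigma\al|\ls\la .
\end{equation}

\subsection{A normal form}\label{Sub-NF}

By Taylor's formula,
\begin{equation}\label{Taylor}
\wt\psi=\la^2\big(h_0|y|^2+h_2+\la h_3\big)+O(\tau^\nu\la^4\<y\>^4),
\end{equation}
and the same bound holds for the derivatives of the error. Here
$$h_0=\tfrac1{2d}\Delta\Phi(t,\al),\qquad h_2=\tfrac12\na^2\Phi(t,\al)(y,y)-h_0|y|^2,\qquad h_3=\tfrac16\na^3\Phi(t,\al)(y,y,y).$$
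These polynomials are not differentiable in time, so we average them over the time scale of the bubble. Let $g_2,g_3$ be obtained from $h_2,h_3$ by replacing $B(t)$ with
$$\widehat B(t)=\la^{-2}\int_t^{t+\la^2}B(r\wedge T)\,dr,\qquad\la=\la(t).$$
With $B^+=B((t+\la^2)\wedge T)$ we have $\pa_\sigma\widehat B=B^+-B(t)+2m_1(B^+-\widehat B)$. By \eqref{Levy} and \eqref{m-kappa}, the coefficients therefore satisfy
\begin{equation}\label{hg}
|h_j|+|g_j|\ls\tau^\nu,\qquad|h_j-g_j|+|\pa_\sigma g_j|\ls\la\ell,\qquad j=2,3.
\end{equation}
If $d=1$, then $h_2=g_2=0$, and we put $\zeta=0$. If $d=2$, then $h_2$ and $g_2$ are harmonic, so they contain only the modes $e^{\pm2i\vartheta}$, and we put
$$\wt\ve=\ve+i\la^2g_2Q,\qquad\zeta=\Pi\wt\ve .$$
We write $\|\zeta\|_{\rm loc}=\|\<y\>^{-3}\zeta\|_2$.

\begin{lemma}\label{Lem-NF}
There is a $C^1$ function $\cN$ of time such that $|\cN|\ls\tau^\nu\kappa$ and
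$$|\la^2\cT_\Phi(w)-\pa_\sigma\cN|\ls\tau^\nu\kappa^2+\la^2\ell\kappa+\la\ell\|\zeta\|_{\rm loc}.$$
\end{lemma}

{\bf Proof.} Let $h=h_2+\la h_3$ and $g=g_2+\la g_3$. By \eqref{ker} and \eqref{mass}, $\<L\ve,D_{|y|^2}Q\>=4\|\ve\|_2^2$. Hence \eqref{T-exp} and \eqref{Taylor} give
$$\la^2\cT_\Phi(w)=\<L\ve,D_hQ\>+O(\tau^\nu\kappa^2).$$

Now pair \eqref{eq-eps} with $iD_gQ$. The real functions $\Lambda Q$, $\na Q$ and $D_{\wt\psi}Q$ do not contribute, and neither does $im_3Q$, since $\<Q,D_gQ\>=0$. Because $D_{g_2}Q$ is even, it is orthogonal to the linear part of $\wt V$ times $Q$, so $\<\wt VQ,D_gQ\>=O(\tau^\nu\la^4)$. The term $-iL\ve$ gives $-\<L\ve,D_gQ\>$, and the other terms containing $\ve$ are $O(\tau^\nu\kappa\eta)$. We obtain
$$\la^2\cT_\Phi(w)=-\pa_\sigma\<\ve,iD_gQ\>+\<L\ve,D_{h-g}Q\>+\<\ve,iD_{\pa_\sigma g}Q\>+O(\tau^\nu\kappa^2).$$

By \eqref{m-kappa} and \eqref{hg}, the cubic parts of $h-g$ and $\pa_\sigma g$ contribute $O(\la^2\ell\kappa+\tau^\nu\kappa^2)$. In the quadratic parts we may replace $\ve$ by $\Pi\ve=\zeta-i\la^2g_2Q$. The terms with $\zeta$ are $O(\la\ell\|\zeta\|_{\rm loc})$. The imaginary function $i\la^2g_2Q$ enters only the last pairing, where it gives
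$$-\la^2\<g_2Q,D_{\pa_\sigma g_2}Q\>=\la^2\int Q^2\na g_2\cdot\na\pa_\sigma g_2=\pa_\sigma\Big(\frac{\la^2}2\|Q\na g_2\|_2^2\Big)+O(\tau^\nu\kappa^2).$$
The lemma follows with $\cN=-\<\ve,iD_gQ\>+\frac12\la^2\|Q\na g_2\|_2^2$. \hfill$\square$

\subsection{Local decay of the second angular mode}\label{Sub-Mor}

\begin{lemma}\label{Lem-Mor}
Let $d=2$. There is a $C^1$ function $\cM$ of time such that $|\cM|\ls\kappa^2$ and
$$\pa_\sigma\cM\ge c\|\zeta\|_{\rm loc}^2-C(\kappa^3+\la^6\ell^2).$$
\end{lemma}

{\bf Proof.} Note that $\|\wt\ve\|_{H^1}\ls\kappa$. By \eqref{ker}, $-iL\ve=-iL\wt\ve+\la^2D_{g_2}Q$. The last term cancels the term $-\la^2D_{h_2}Q$ in $-D_{\wt\psi}Q$, up to $O(\la^3\ell)$. Using \eqref{m-kappa}--\eqref{hg}, we can thus rewrite \eqref{eq-eps} as
\begin{equation}\label{eq-wte}
\pa_\sigma\wt\ve=-iL\wt\ve+m_1\Lambda\wt\ve+(-D_{\wt\psi}+i\wt V)\wt\ve+F_0+F_1+F_2 .
\end{equation}
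Here $F_0=(m_1-4\la^2h_0)\Lambda Q+m_2\cdot\na Q-im_3Q$, so $\Pi F_0=0$, while
$$|F_1|+|\na F_1|\ls\la^3\ell e^{-|y|/2},\qquad\|F_2\|_2\ls\kappa^2 .$$
The term $F_2$ consists of $iN_f(Q,\ve)$, $(m_2\cdot\na-im_3)\ve$ and localized terms of size $\la^2\kappa$.

The projection $\Pi$ does not commute with $D_{\wt\psi}$, so we use it only up to distance
$$A=\la^{-2/3}.$$
We may assume $A\ge A_0$. Let $\chi_1=\chi^{A_0}+\chi^A$. Define the radial function $\chi_2$ by $\na\chi_2=\varphi(|y|/A)\na\chi_1$, where $\varphi$ is smooth and nondecreasing, $\varphi=0$ on $[0,1]$ and $\varphi=1$ on $[2,\infty)$. Both $\chi_1$ and $\chi_2$ are convex, and uniformly in $A$,
\begin{equation}\label{chi}
|\na^j\chi_l|\ls\<y\>^{1-j}\quad(j\ge1),\qquad|A\pa_A\na\chi_l|\ls1,\qquad l=1,2.
\end{equation}
Let $\cM_\chi(v)=\int\na\chi\cdot J(v)$. Its differential in the direction $F$ is $\<D_\chi v,iF\>$. Set
\begin{equation}\label{M-def}
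\cM=\cM_{\chi_1}(\zeta)+\cM_{\chi_2}(\wt\ve-\zeta)=\cM_{\chi_1-\chi_2}(\zeta)+\cM_{\chi_2}(\wt\ve).
\end{equation}
The two expressions agree by the orthogonality of angular modes, and $|\cM|\ls\kappa^2$. We compute the contribution of each term of \eqref{eq-wte} to $\pa_\sigma\cM$. As for \eqref{d-mom}, the computation is justified by mollification and truncation.

{\it $(i)$ The term $-iL\wt\ve$.} By the first expression in \eqref{M-def}, it contributes
$$\<L\zeta,D_{\chi_1}\zeta\>+\<L(\wt\ve-\zeta),D_{\chi_2}(\wt\ve-\zeta)\>\ge c\|\zeta\|_{\rm loc}^2+\frac cA\|\na\zeta\|_{L^2(|y|\le2A)}^2-CA^{-3}\kappa^2 .$$
We used Lemma \ref{Lem-vir} and \eqref{ang} for $\chi_1$. For $\chi_2$ we used \eqref{vir}, convexity, and the vanishing of $\na\chi_2$ on $|y|\le A$. Note that $A^{-3}=\la^2\le\kappa$.

{\it $(ii)$ The term $m_1\Lambda\wt\ve$ and the variation of $A$.} The operator $\Lambda=\frac14D_{|y|^2}$ commutes with $\Pi$, so its effect on each functional is given by the last integral in \eqref{d-mom}, with $\psi=-\frac14m_1|y|^2$. Also $\pa_\sigma A=-\frac23m_1A$. By \eqref{chi}, both contributions are $O(\kappa^3)$.

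{\it $(iii)$ The term $F=(-D_{\wt\psi}+i\wt V)\wt\ve$.} We use the second expression in \eqref{M-def}, together with $|\na\wt\psi|+|\wt V|\ls\la^2|y|$. The contribution to $\cM_{\chi_2}(\wt\ve)$ is given by the two integrals in \eqref{d-mom}, and is $O(\la^2\kappa^2)$ by \eqref{chi}. Since $\na(\chi_1-\chi_2)$ is supported in $|y|\le2A$, estimate \eqref{ang} gives
$$|\<D_{\chi_1-\chi_2}\zeta,iF\>|\le C\la^2A\kappa\|\na\zeta\|_{L^2(|y|\le2A)}\le\frac c{2A}\|\na\zeta\|^2_{L^2(|y|\le2A)}+C\la^4A^3\kappa^2 .$$
Here $\la^4A^3=\la^2\le\kappa$.

{\it $(iv)$ The source terms.} Since $\Pi F_0=0$, the term $F_0$ meets only $\chi_2$ and contributes $O(e^{-A/2}\kappa^2)$. Moving $D_{\chi_1}$ onto $F_1$, we see that $F_1$ contributes $O(\la^3\ell\|\zeta\|_{\rm loc}+e^{-A/4}\kappa^2)$. The term $F_2$ contributes $O(\kappa^3)$.

Adding $(i)$--$(iv)$ and applying Young's inequality proves the lemma. \hfill$\square$

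\subsection{Proof of Theorem \ref{Thm-key}}

The solution may leave $\cU$, so we use a cutoff in time. With $\varphi$ as above, let $\varpi=1-\varphi(\la^2E(w)/\delta_1)$ when $w\in\cU$, and $\varpi=0$ otherwise. Here $\delta_1$ is so small that $E(w)\le\frac12\delta_0\|\na w\|_2^2$ on the support of $\varpi$. Then $\varpi$ is $C^1$. By \eqref{d-en} we have $|\dot E|\ls\la^{-2}$ on $\cU$, and hence
\begin{equation}\label{weights}
|\pa_\sigma\varpi|\ls|m_1|+\la^2\ls\kappa,\qquad|\pa_\sigma(\varpi\ell^2)|\ls\ell^2\kappa .
\end{equation}
At times in $I$ with $w\in\cU$ we have $\kappa\ls\la K$ and $\la\ell^j\ls\delta\mathsf L^{j/2}$ for $j=1,2$.

Where $\varpi\ne1$ we have $1\le\|\na w\|_2^2\ls E(w)$, so $|\cT_\Phi(w)|\ls\tau^\nu K^2$ by \eqref{T-crude}. For the remaining part, multiply the estimate of Lemma \ref{Lem-NF} by $\varpi\la^{-2}$, integrate by parts in time, and use \eqref{weights}. This gives
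$$\Big|\int_I\cT_\Phi(w)dt\Big|\ls(T-t_1)^\nu(\delta K+|I|K^2)+|I|\delta K\sqrt{\mathsf L}+\int_I\varpi\frac\ell\la\|\zeta\|_{\rm loc}\,dt .$$
For $d=1$ the proof is finished. For $d=2$, multiplying the estimate of Lemma \ref{Lem-Mor} by $\varpi\ell^2\la^{-2}$ gives in the same way
$$\int_I\varpi\frac{\ell^2}{\la^2}\|\zeta\|^2_{\rm loc}\,dt\ls\mathsf L\delta^2K^2+|I|\big(\mathsf L\delta K^3+\mathsf L^2\delta^4\big).$$
The Cauchy--Schwarz inequality and $\delta\le K$ now yield \eqref{key}. \hfill$\square$

\subsection{The limit of the energy}

\begin{proposition}\label{Prop-energy}
There are $x_0\in\R^d$ and $E_*\ge0$ such that
\begin{equation}\label{E-lim}
\||x-x_0|u(t)\|_2\ls\tau,\qquad E(u(t))=E_*+O(\tau^{1+\nu}).
\end{equation}
Moreover, $\cE(t):=\min_{\xi\in\R^d}E(e^{-i\xi\cdot x}u(t))$ has a positive limit as $t\to T$.
\end{proposition}

{\bf Proof.} {\it $(i)$ The energy is bounded.} Take $\xi=0$. By \eqref{Banica}, the last term of \eqref{d-en} is $O(\tau^{2\nu}\sqrt E)$. Let $t_1$ be close to $T$, let $t\in(t_1,T)$, and put $K^2=1+\sup_{[t_1,t]}E(u)$. Theorem \ref{Thm-key} with $\delta=\delta_*$ gives
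$$K^2\le1+E(u(t_1))+C(T-t_1)^{1+\nu}K^2+CK^{\frac32}.$$
If $T-t_1$ is small, this bounds $K$ independently of $t$.

{\it $(ii)$ Proof of \eqref{E-lim}.} By $(i)$, $u\in\cU$ near $T$ and $\la\to0$. By \eqref{m-kappa}, $|\dot\la|+|\dot\al|\ls1$. Hence $\la\ls\tau$, and $\al$ tends to some $x_0$. Since $\eta\to0$, we have $\|\chi u\|_2\to0$ for $\chi=\min(|x-x_0|,r)$. Integrating \eqref{flux} from $T$ and letting $r\to\infty$ gives the first bound. The second follows from \eqref{d-en} and \eqref{key} with $\delta=C(T-t_1)$ and $K=C$.

{\it $(iii)$ Positivity.} The minimum defining $\cE$ is attained at $\xi(t)=\|Q\|_2^{-2}\int J(u)$. By \eqref{Banica}, and by \eqref{d-mom} with linear $\chi$, both $\xi$ and $\dot\xi$ are bounded. So $\cE=E(u)-\frac12\|Q\|_2^2|\xi|^2$ has a limit. Suppose that this limit is zero.

We pass to $w=e^{-i\xi\cdot x}u$, which lies in $\cU$ near $T$, and use its parameters. The function $G=E(w)+\la^2$ is positive and tends to $0$. Since $\int J(w)=0$, estimate \eqref{Banica} gives
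$$\Big|\int\na V\cdot J(w)\Big|\ls\sqrt{E(w)}\,\|(\na V-\na V(\al))w\|_2\ls\sqrt{E(w)}\,(\la+\eta)\ls G .$$
Also $|\frac d{dt}\la^2|=2|m_1|\ls\kappa\ls G$. Thus $\dot G=-\cT_\Phi(w)+O(G)$.

For large $j$, let $t_j$ be the last time at which $G=4^{-j}$. On $I_j=[t_j,t_{j+1}]$ we have $G\le4^{-j}$, so Theorem \ref{Thm-key} applies with $\delta=K=C2^{-j}$. It gives
$$\tfrac34\,4^{-j}\ls4^{-j}\Big((T-t_j)^\nu+\sqrt{j|I_j|}+j|I_j|\Big).$$
Hence $|I_j|\ge c/j$ for all large $j$. This contradicts $\sum_j|I_j|\le T$. \hfill$\square$

\section{Proof of main results}\label{Sec-Proof}

{\bf Proof of Theorem \ref{Thm-exist}.} Let $u_j=\cC w_j$ and $t_0=T-1/s_0$, with $s_0$ from Theorem \ref{Thm-unif}. In the two cases of $(ii)$ we take $t_0=0$, using the last assertion of that theorem or Proposition \ref{Prop-large}. The $u_j$ are bounded in $\Sigma$ on compact subsets of $[t_0,T)$, and $\Sigma$ embeds compactly in $L^2$. By the local theory, a subsequence converges in $L^2$ at each time to a solution $u\in C([t_0,T);\Sigma)$ with $\|u\|_2=\|Q\|_2$.

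Let $w=\cC^{-1}u$. For each fixed $s\ge s_0$, the parameters of $w_j(s)$ converge along a further subsequence. By weak lower semicontinuity, $w(s)=e^{i\theta}(Q_\cP+R)$ with the bounds of Theorem \ref{Thm-unif}.

Take $n=1$ and $X=e^{i\Phi}u$. By \eqref{C-bound}, $\|\cC R\|_\Sigma\ls\tau^\nu$. Put $\la_X=\tau\la$ and $\al_X=q+\tau\al$. The phase $\Phi-(|x-q|^2-|x-x_0|^2)/(4\tau)$ has gradient $O(\tau^\nu)$. Replacing it by its value at $\al_X$ therefore changes the main term by $O(\tau^\nu)$ in $H^1$. This proves \eqref{asym-mod}, and in particular $X$ blows up at $T$.

Under \eqref{flat} we have $q\equiv x_0$ and $\cC w_\infty=S_\bp$. Moreover $\|w-w_\infty\|_\Sigma\ls s^{2-n-\nu}$, so $\|u-S_\bp\|_\Sigma\ls\tau^{n-3+\nu}$. Multiply $X$ by the unimodular constant $e^{W(T,x_0)}$. Then $e^{-W(t)}X=e^{W(T,x_0)-W(T,\cdot)}u$. The prefactor is $1+O(|x-x_0|^{n+1})$, with gradient $O(|x-x_0|^n)$, so it changes $S_\bp$ by $O(\tau^n)$ in $\Sigma$. This proves $(iii)$. \hfill$\square$

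\medskip
For the rest of this section $d=1,2$, and we set
$$a=\frac{3+\nu}2 .$$

\begin{proposition}\label{Prop-rate}
Let $X=e^{i\Phi}u$ be a minimal mass blow-up solution, and let $w=\cC^{-1}u$ in the pseudo-conformal frame at the point $x_0$ of Proposition \ref{Prop-energy}. For large $s$ we have $w\in\cU$. The decomposition $w=e^{i\theta}(Q_\cP+R)$ satisfies $\|R\|_{H^1}\ls s^{-a}$, and $\cP$ tends to some $\cP_0=(\la_0,y_0)$ with $\la_0>0$.
\end{proposition}

{\bf Proof.} Let $z=x-q(t)$, so that $\|zu\|_2\ls\tau$. Formulas \eqref{d-mom} and \eqref{d-mass}, together with \eqref{Banica}, give
\begin{align*}
\frac d{dt}\int z\cdot J(u)&=4E(u)-\int z\cdot\na|\na\Phi|^2|u|^2+2\int\big(\na\Phi-\na\Phi(t,q)-\na^2\Phi\,z\big)\cdot J(u)\\
&=4E_*+O(\tau^{1+\nu}),\\
\frac d{dt}\|zu\|_2^2&=4\int z\cdot J(u)+O(\tau^{2+\nu}).
\end{align*}
We used that the vector field in the first line is a gradient of size $O(\tau^\nu|z|)$. Both quantities vanish at $T$. Hence $\int z\cdot J(u)=-4E_*\tau+O(\tau^{2+\nu})$ and $\|zu\|_2^2=8E_*\tau^2+O(\tau^{3+\nu})$. Therefore
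$$E(w)=\tau^2E(u)+\frac\tau2\int z\cdot J(u)+\frac18\|zu\|_2^2=O(s^{-2a}).$$

Since $\|yw\|_2\ls1$, the uncertainty principle gives $\|\na w\|_2\gtrsim1$. So for large $s$ we have $w\in\cU$, $\la\ls1$ and $\eta\ls\la s^{-a}$. By \eqref{mod} and \eqref{coef-glob}, $|\dot\cP|\ls s^{-1-\nu}$. Thus $\cP\to(\la_0,y_0)$ with $\la_0\ge0$.

Suppose that $\la_0=0$. Then $\|\chi w\|_2\to0$ for $\chi=\min(|y-y_0|,r)$. Integrating \eqref{flux} from infinity and letting $r\to\infty$, we get $\||y-y_0|w\|_2\ls s^{-\nu}$. As $|y|^2-|y-y_0|^2$ is affine, \eqref{Banica} yields
$$\cE(t)\le s^2E\big(e^{-i\frac{|y-y_0|^2}{4s}}w\big)\le2s^2E(w)+\tfrac14\||y-y_0|w\|_2^2\to0 .$$
This contradicts Proposition \ref{Prop-energy}. \hfill$\square$

\medskip
Now let $w^{(1)},w^{(2)}$ be two solutions as in Proposition \ref{Prop-rate}, possibly equal, with the same $x_0$ and $\cP_0$. For a quantity $g$ attached to a solution, write $[g]=g^{(2)}-g^{(1)}$. Let $\pa Q_\cP$ denote the gradient of $Q_\cP$ with respect to $\cP$, and set
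$$\gamma=\dot\theta-\la^{-2},\qquad b=\<R,i\pa Q_\cP\>\in\R^{1+d},\qquad Z=[R],\qquad k=\|Z\|_{H^1}+s^{-a}|[\cP]| .$$
With $L_\cP=-\Delta+\la^{-2}-f'(Q_\cP)$, equation \eqref{eq-w} reads
\begin{equation}\label{eq-R}
\dot R=-iL_\cP R+(\cB-i\gamma)(Q_\cP+R)-\dot\cP\cdot\pa Q_\cP+iN_f(Q_\cP,R).
\end{equation}
We do not rescale $R$, so that no derivative is lost when two such equations are subtracted.

\begin{lemma}\label{Lem-par}
For large $s$,
\begin{align}
&|\gamma|\ls s^{-a},\qquad|\dot b|\ls s^{-3-\nu},\qquad|\dot\cP|\ls|b|+s^{-2-\nu},\label{par}\\
&|[\gamma]|+|[\dot\cP]|\ls k,\qquad|[\dot b]|\ls s^{-a}k,\qquad|[\dot\cP]|\ls|[b]|+s^{-a}\big(k+|[\cP]|\big).\label{par-diff}
\end{align}
\end{lemma}

{\bf Proof.} Say that $g$ has order $j\in\{1,2\}$ if $|g|\ls s^{-ja}$ and $|[g]|\ls s^{-(j-1)a}k$. Multiplication by a smooth function of $\cP$ preserves the order, and a product of two quantities of order $1$ has order $2$.

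Let $G$ be a Schwartz function. Then $\<R,G_\cP\>$ has order $1$. Since $f$ is a polynomial, and by \eqref{coef-loc}, the quantities $\|R\|_2^2$, $\<N_f(Q_\cP,R),G_\cP\>$ and $\<R,\cB G_\cP\>$ have order $2$. Finally, $g=\<\cB Q_\cP,G_\cP\>$ satisfies
\begin{equation}\label{force}
|g|\ls s^{-2-\nu},\qquad|[g]|\ls s^{-2-\nu}|[\cP]|,
\end{equation}
and so has order $1$.

Differentiate $\<R,Y_\cP\>=0$ for $Y\in\cY$ and insert \eqref{eq-R}. We get a linear system for $(\dot\cP,\gamma)$ whose right side has order $1$. Its matrix is an invertible diagonal matrix depending smoothly on $\cP$, plus entries of order $1$. Hence $\dot\cP$ and $\gamma$ have order $1$.

For real $Y\in\cY$, the term $\<iL_\cP R,Y_\cP\>$ is by \eqref{ker} a multiple of a component of $b$. The corresponding rows of the system give
$$\dot\cP=C(\cP)b+g+(\text{terms of order }2),$$
with $C(\cP)$ smooth and $g$ as in \eqref{force}. This proves the remaining bounds on $\dot\cP$ and $[\dot\cP]$.

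It remains to see that $\dot b=\<\dot R,i\pa Q_\cP\>+\<R,i\dot\cP\cdot\pa^2Q_\cP\>$ has order $2$. In \eqref{eq-R}, the functions $\pa Q_\cP$, $D_\psi Q_\cP$ and $iQ_\cP$ are orthogonal to $i\pa Q_\cP$. By \eqref{ker}, $\<L_\cP R,\pa Q_\cP\>$ is a multiple of $\<R,Q_\cP\>=-\frac12\|R\|_2^2$. Next,
$$\<VQ_\cP,\pa Q_\cP\>=\<(V-V(s,0))Q_\cP,\pa Q_\cP\>$$
has order $2$, because $|\na V|\ls s^{-2a}\<y\>^2$. All other terms have order $2$ by the rules above. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{Thm-class}.} {\it $(i)$ Asymptotics.} Since $b\to0$, integrating \eqref{par} gives $|b|\ls s^{-2-\nu}$ and $|\cP-\cP_0|\ls s^{-1-\nu}$. Then $\dot\theta=\la_0^{-2}+O(s^{-1-\nu})$, so $\theta=s/\la_0^2+\theta_0+O(s^{-\nu})$ for some $\theta_0$. With $w_\infty$ as in \eqref{w-inf}, we obtain
$$\|w-w_\infty\|_{H^1}\ls s^{-\nu},\qquad\|y(w-w_\infty)\|_2\ls1 .$$
Now $\cC w_\infty$ is the translate of $S_\bp$ by $q-x_0=O(\tau^{1+\nu})$, and $\|e^{i\Phi}-1\|_{W^{1,\infty}}\ls\tau^\nu$. So \eqref{asym-S} follows from \eqref{C-bound}. By \eqref{S}, $\|S_\bp-S_{\bp'}\|_2\to0$ only if $\bp=\bp'$. Hence $\bp$ is unique and does not depend on $\nu$.

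{\it $(ii)$ Existence.} Apply $(i)$ to the solution of Theorem \ref{Thm-exist}. Comparing absolute values in \eqref{asym-mod} and \eqref{asym-S} shows that its parameters $x_0,y_0,\la_0$ are the prescribed ones. Multiplication by a constant phase adjusts $\theta_0$.

{\it $(iii)$ Uniqueness.} A solution with $\|X-S_\bp\|_2\to0$ has minimal mass and concentrates, so it blows up at $T$. Two such solutions give $w^{(1)},w^{(2)}$ as above, with $[\theta]\to0$ modulo $2\pi$. For large $s_1$, let
$$\Theta=\sup_{s\ge s_1}\big(|[\cP]|+s^{\frac12}\|Z\|_{H^1}\big)<\infty .$$
Then $k\ls\Theta s^{-1/2}$ for $s\ge s_1$. We show that $\Theta=0$. The constants below do not depend on $s_1$.

Since $[b]$ and $[\cP]$ tend to $0$, two integrations of \eqref{par-diff} give
\begin{equation}\label{P-contr}
|[b]|\ls\Theta s^{-1-\frac\nu2},\qquad|[\cP]|\ls\Theta s^{-\frac\nu2}.
\end{equation}
From now on $\cP=\cP^{(1)}$ outside the brackets. By \eqref{eq-R} and Lemma \ref{Lem-par},
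\begin{equation}\label{eq-Z}
\dot Z=-iL_\cP Z+\cB Z-[\dot\cP]\cdot\pa Q_\cP-i[\gamma]Q_\cP+F,\qquad\|F\|_{H^1}\ls s^{-a}\Theta+\|[N_f]\|_{H^1}.
\end{equation}
We claim that
\begin{equation}\label{F-est}
\int_s^{s+1}\|F\|_{H^1}\ls s^{-a}\Theta,\qquad s\ge s_1 .
\end{equation}
Let $\|\cdot\|_*$ be the norm of the algebra $H^1\cap L^\infty$, and let $\varrho=\|R^{(1)}\|_*+\|R^{(2)}\|_*$. Then
\begin{equation}\label{N-diff}
\|[N_f]\|_{H^1}\ls(\varrho+\varrho^{\frac4d})\big(\|Z\|_*+|[\cP]|\big).
\end{equation}
For $d=1$ this proves \eqref{F-est}, because $H^1\subset L^\infty$.

Let $d=2$. The map $\cC$ preserves the $L^2_x$ and $L^4_{t,x}$ norms and intertwines the linear equations. So the propagator of $i\Delta+\cB$ maps $L^2$ into $L^4_{s,y}$, uniformly in the initial time. By \eqref{coef-glob}, the commutator of $\na$ and $\cB$ is uniformly bounded from $H^1$ to $L^2$. Duhamel's formula and $W^{1,4}\subset L^\infty$ then give, on subintervals of $[s,s+1]$,
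$$\|v\|_{L^4L^\infty}\ls\|v\|_{L^\infty H^1}+\|\dot v-i\Delta v-\cB v\|_{L^1H^1}.$$
For $v=R^{(j)}$ the left side is finite by the local theory, and \eqref{eq-R} gives
$$\|R^{(j)}\|_{L^4L^\infty}\ls s^{-a}\big(1+\|R^{(j)}\|_{L^4L^\infty}^2\big).$$
By continuity in the length of the interval, $\|\varrho\|_{L^4(s,s+1)}\ls s^{-a}$. For $v=Z$, estimates \eqref{eq-Z} and \eqref{N-diff} now give $\|Z\|_{L^4L^\infty}\ls\Theta+s^{-a}\|Z\|_{L^4L^\infty}$. Hence $\|Z\|_{L^4L^\infty}\ls\Theta$, and \eqref{F-est} follows.

Subtracting the orthogonality conditions and the mass constraints of the two solutions, we get
\begin{equation}\label{almost}
|\<Z,Q_\cP\>|+\sum_{Y\in\cY}|\<Z,Y_\cP\>|\ls s^{-a}\Theta .
\end{equation}
Let $\mathcal H=\<L_\cP Z,Z\>$, and differentiate it using \eqref{eq-Z}. The variation of $\cP$ contributes $O(s^{-a}k^2)$. After an integration by parts, \eqref{coef-glob} and \eqref{coef-loc} give $\<L_\cP Z,\cB Z\>=O(s^{-2-\nu}k^2)$. We have $L_\cP(iQ_\cP)=0$, and $\<L_\cP Z,\pa Q_\cP\>=O(s^{-a}\Theta)$ by \eqref{ker} and \eqref{almost}. Therefore
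$$|\dot{\mathcal H}|\ls k\big(s^{-a}\Theta+\|F\|_{H^1}\big).$$
Since $\mathcal H\to0$, estimate \eqref{F-est} yields $|\mathcal H|\ls\Theta^2s^{1/2-a}=\Theta^2s^{-1-\nu/2}$. By \eqref{coer} and \eqref{almost}, we conclude that $s^{1/2}\|Z\|_{H^1}\ls\Theta s^{-\nu/4}$.

Together with \eqref{P-contr}, this gives $\Theta\ls s_1^{-\nu/4}\Theta$. So $\Theta=0$ for large $s_1$. Then $[\gamma]=0$, so $[\theta]$ is constant and hence zero modulo $2\pi$. The two solutions agree near $T$, and by local uniqueness they agree wherever both are defined. \hfill$\square$

\section{Appendix}

{\bf Proof of Lemma \ref{Lem-vir}.} Let $r=|y|$. We first prove that
\begin{equation}\label{Hardy}
3\int rQ|Q'||\zeta|^2\le\Big(\frac{243}{256}\Big)^{\frac12}\int|\na\zeta|^2,\qquad\zeta=\Pi\zeta .
\end{equation}
In this proof a dot denotes differentiation in $\varsigma=\log r$. Put $p=r^2Q^2$ and $z=-rQ'/Q>0$. The equation of $Q$ becomes
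$$\dot p=2p(1-z),\qquad\dot z=z^2+p-r^2 .$$

{\it $(i)$ Bounds on $\dot z$.} The function $H=Q'^2-Q^2+\frac12Q^4$ satisfies $H'=-2Q'^2/r$ and vanishes at infinity. So $H>0$, and
$$\dot z=\frac p2+\frac{r^2H}{Q^2}\ge\frac p2 .$$
In particular $z$ is increasing, and $Q(\rho)\le Q(r)(r/\rho)^{z(r)}$ for $\rho\ge r$. Since $(r^2H)'=r(Q^4-2Q^2)$, we get for $z>1$
$$z^2-r^2\le\frac{r^2H}{Q^2}\le\frac2{Q^2}\int_r^\infty Q(\rho)^2\rho\,d\rho\le\frac{r^2}{z-1}.$$
Thus $r^2\ge z(z-1)$, that is, $\dot z\le z+p$ when $z>1$.

{\it $(ii)$ Integral bounds.} Testing the sharp inequality $\|v\|_4^4\le2\|Q\|_2^{-2}\|v\|_2^2\|\na v\|_2^2$ of \cite{W83} with a Gaussian gives $\|Q\|_2^2\le4\pi$. So $\mathsf m=\int_{-\infty}^\varsigma p\,d\varsigma$ takes values in $(0,2)$. By $(i)$, $z\ge\mathsf m/2$, and hence $dp/d\mathsf m\le2-\mathsf m$. Therefore
$$p\le2\mathsf m-\frac{\mathsf m^2}2\le2,\qquad\int p^2d\varsigma=\int p\,d\mathsf m\le\frac83 .$$
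For $z\le1$ we have $dp/dz\le4(1-z)$, so $p\le4z-2z^2$. For $z>1$ we have $d\log p/dz\le-2(z-1)/(z+2)$, so $p\le2e^{-2(z-1)}((z+2)/3)^6$. Consequently,
$$\int p^2dz\le\frac{32}{15}+\int_0^\infty e^{-x}\Big(1+\frac x{12}\Big)^{12}dx=\frac{32}{15}+\sum_{j=0}^{12}\frac{12!}{(12-j)!\,12^j}<\frac{32}{15}+\frac{26}5=\frac{22}3,$$
the finite sum being $5.03\ldots$. Integrating the derivatives of $p^2$ and $p^2z$ over $\R$, we find
\begin{equation}\label{pz}
\int p^2z^2d\varsigma=\int p^2d\varsigma+\frac14\int p^2dz\le\frac83+\frac{11}6=\frac92 .
\end{equation}

{\it $(iii)$ Proof of \eqref{Hardy}.} It suffices to treat $\zeta=g(\varsigma)e^{\pm2i\vartheta}$. The sharp inequality $\|g\|_4^4\le3^{-1/2}\|g\|_2^3\|\dot g\|_2$ on the line (see \cite{N41}) and the arithmetic-geometric mean inequality give
$$\|g\|_4^4\le\tfrac3{128}\big(\|\dot g\|_2^2+4\|g\|_2^2\big)^2 .$$
By the Cauchy--Schwarz inequality and \eqref{pz},
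$$\int3pz|g|^2d\varsigma\le\Big(\frac{81}2\cdot\frac3{128}\Big)^{\frac12}\int\big(|\dot g|^2+4|g|^2\big)d\varsigma .$$
Since $pz=r^3Q|Q'|$, this is \eqref{Hardy}.

{\it $(iv)$ Localization.} In the plane, $\Delta^2\<y\>=\<y\>^{-3}+6\<y\>^{-5}-15\<y\>^{-7}\le7\<y\>^{-3}$, and
$$\na^2\chi^A(\na\zeta,\na\bar\zeta)=A^{-1}\<y/A\>^{-3}\big(|\na\zeta|^2+A^{-2}|\pa_\vartheta\zeta|^2\big).$$
On each circle, $|\pa_\vartheta\zeta|^2$ has the same mean as $4|\zeta|^2$. So the angular term absorbs the term with $\Delta^2\chi^A$ in \eqref{vir}. As $|\na\chi^A|\le r/A$, we get
$$\frac A2\<L\zeta,D_{\chi^A}\zeta\>\ge\int\<y/A\>^{-3}|\na\zeta|^2-3\int rQ|Q'||\zeta|^2 .$$
Apply \eqref{Hardy} to $\varphi_A\zeta$, where $0\le\varphi_A\le1$ is radial, equals $1$ for $r\le A^{1/4}$, vanishes for $r\ge A^{1/2}$, and satisfies $|\na\varphi_A|\le4/(r\log A)$. Using \eqref{ang} and the decay of $Q$, we obtain, as $A\to\infty$,
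$$3\int rQ|Q'||\zeta|^2\le\Big(\Big(\frac{243}{256}\Big)^{\frac12}+o(1)\Big)\int\<y/A\>^{-3}|\na\zeta|^2 .$$
The lemma follows. \hfill$\square$

\medskip
{\bf The rough formulation.} Let $d\ge1$, let $X=e^Wv$ be as in Definition \ref{Def}, and let $\varphi\in C_c^\infty$. Then $\int X(t)\bar\varphi=F(t,B(t))$, where
$$F(t,\beta)=\int e^{i\sum_k\beta_k\phi_k}v(t)\bar\varphi\,dx .$$
The function $F$ and all its $\beta$-derivatives are $C^1$ in $t$. At $(t,B(t))$ we have
$$\pa_tF=\int\big(iX\Delta\bar\varphi+if(X)\bar\varphi\big),\qquad\pa_kF=\int i\phi_kX\bar\varphi,\qquad\pa_j\pa_kF=-\int\phi_j\phi_kX\bar\varphi .$$
Hence $\pa_kF(t,B(t))$ is controlled by $B$, with Gubinelli derivative $(\pa_j\pa_kF)_j$. Over an interval $[t',t]$, the It\^o lift satisfies $\delta B_j\delta B_k=\mathbb B_{jk}+\mathbb B_{kj}+\delta_{jk}(t-t')$. By Taylor's formula, the increment of $\int X\bar\varphi$ therefore equals
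$$\Big(\pa_tF-\int\mu X\bar\varphi\Big)(t-t')+\sum_k\pa_kF\,\delta B_k+\sum_{j,k}\pa_j\pa_kF\,\mathbb B_{jk}+o(t-t'),$$
locally uniformly, with the coefficients evaluated at $t'$. Summing over partitions gives \eqref{eq-X} in the sense of \cite[Definition 2.1]{SZ23}.

\begin{thebibliography}{99}

\bibitem{BCIR94} O. Bang, P.L. Christiansen, F. If, K.O. Rasmussen, Y.B. Gaididei, Temperature effects in a nonlinear model of monolayer Scheibe aggregates. {\it Phys. Rev. E} {\bf 49} (1994), 4627--4636.

\bibitem{Ba} V. Banica, Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 3} (2004), 139--170.

\bibitem{BCD} V. Banica, R. Carles, T. Duyckaerts, Minimal blow-up solutions to the mass-critical inhomogeneous NLS equation. {\it Comm. Partial Differential Equations} {\bf 36} (2011), 487--531.

\bibitem{BRZ14} V. Barbu, M. R\"ockner, D. Zhang, Stochastic nonlinear Schr\"odinger equations with linear multiplicative noise: rescaling approach. {\it J. Nonlinear Sci.} {\bf 24} (2014), 383--409.

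\bibitem{BRZ16} V. Barbu, M. R\"ockner, D. Zhang, Stochastic nonlinear Schr\"odinger equations. {\it Nonlinear Anal.} {\bf 136} (2016), 168--194.

\bibitem{BRZ23} V. Barbu, M. R\"ockner, D. Zhang, Recent progress on multi-bubble blow-ups and multi-solitons to (stochastic) focusing nonlinear Schr\"odinger equations. {\it Vietnam J. Math.}, doi:10.1007/s10013-023-00640-4; arXiv:2210.17010.

\bibitem{BW} J. Bourgain, W. Wang, Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity. {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 25} (1997), 197--215.

\bibitem{C} T. Cazenave, {\it Semilinear Schr\"odinger equations}. Courant Lecture Notes 10, AMS, 2003.

\bibitem{BD03} A. de Bouard, A. Debussche, The stochastic nonlinear Schr\"odinger equation in $H^1$. {\it Stoch. Anal. Appl.} {\bf 21} (2003), 97--126.

\bibitem{BD05} A. de Bouard, A. Debussche, Blow-up for the stochastic nonlinear Schr\"odinger equation with multiplicative noise. {\it Ann. Probab.} {\bf 33} (2005), 1078--1110.

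\bibitem{FSZ} C. Fan, Y. Su, D. Zhang, A note on log-log blow up solutions for stochastic nonlinear Schr\"odinger equations. {\it Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 10} (2022); arXiv:2011.12171.

\bibitem{FW} C. Fan, J. Wang, On blow up NLS with a multiplicative noise. arXiv:2601.19330.

\bibitem{FMR} G. Fibich, F. Merle, P. Rapha\"el, Proof of a spectral property related to the singularity formation for the $L^2$ critical nonlinear Schr\"odinger equation. {\it Phys. D} {\bf 220} (2006), 1--13.

\bibitem{FH14} P. Friz, M. Hairer, {\it A course on rough paths}. Springer, 2014.

\bibitem{KMM} M. Kowalczyk, Y. Martel, C. Mu\~noz, Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes. {\it J. Eur. Math. Soc.} {\bf 24} (2022), 2133--2167.

\bibitem{MMT} J. Marzuola, J. Metcalfe, D. Tataru, Strichartz estimates and local smoothing estimates for asymptotically flat Schr\"odinger equations. {\it J. Funct. Anal.} {\bf 255} (2008), 1497--1553.

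\bibitem{Ma} N. Matsui, Minimal mass blow-up solutions for nonlinear Schr\"odinger equations with a potential. arXiv:2007.15968.

\bibitem{M90} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity. {\it Comm. Math. Phys.} {\bf 129} (1990), 223--240.

\bibitem{M93} F. Merle, Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power. {\it Duke Math. J.} {\bf 69} (1993), 427--454.

\bibitem{MR05} F. Merle, P. Rapha\"el, The blow-up dynamic and upper bound on the blow-up rate for critical nonlinear Schr\"odinger equation. {\it Ann. of Math. (2)} {\bf 161} (2005), 157--222.

\bibitem{MiR} A. Millet, S. Roudenko, Well-posedness of the focusing stochastic nonlinear Schr\"odinger equation: $L^2$-critical and supercritical cases. arXiv:2511.07072.

\bibitem{RS} P. Rapha\"el, J. Szeftel, Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS. {\it J. Amer. Math. Soc.} {\bf 24} (2011), 471--546.

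\bibitem{SZ23} Y. Su, D. Zhang, Construction of minimal mass blow-up solutions to rough nonlinear Schr\"odinger equations. {\it J. Funct. Anal.} {\bf 284} (2023); arXiv:2002.09659.

\bibitem{SZ25} Y. Su, D. Zhang, On the multi-bubble blow-up solutions to focusing mass-critical stochastic nonlinear Schr\"odinger equations in dimensions one and two. {\it Probab. Theory Related Fields} {\bf 193} (2025), 163--246; arXiv:2012.14037.

\bibitem{N41} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung. {\it Acta Sci. Math. (Szeged)} {\bf 10} (1941), 64--74.

\bibitem{W83} M. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates. {\it Comm. Math. Phys.} {\bf 87} (1983), 567--576.

\bibitem{W85} M. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations. {\it SIAM J. Math. Anal.} {\bf 16} (1985), 472--491.

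\bibitem{W86} M. Weinstein, On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations. {\it Comm. Partial Differential Equations} {\bf 11} (1986), 545--565.

\end{thebibliography}
\end{document}
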